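# Asymptotics of theta cohomology by descent on lattices

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte des bornes de Cossutta pour la cohomologie thêta dans une tour de congruence, sous la forme optimale de Cossutta et Marshall. Un même argument élémentaire sur les réseaux traite toutes les places finies.

**Abstract.** We give a short proof of Cossutta's bounds for theta cohomology in a congruence tower, in the sharp form due to Cossutta and Marshall. One elementary argument on lattices handles all the finite places.

## 1. Introduction

Let $F$ be a totally real field, and let $E$ be $F$ (case 1) or a totally imaginary quadratic extension of $F$ (case 2). Let $V$ be an $\eta$-hermitian space of dimension $n$ over $E$, with isometry group $G$, and let $G^0\subset G$ be the kernel of the determinant. Put $e=1,-1,0$ according as $G$ is symplectic, orthogonal or unitary. The conjecture of Sarnak and Xue [SX] predicts how fast the $L^2$-cohomology of the congruence varieties $X^0(\mathfrak n)$ of $G^0$ can grow.

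Li [L1] realised many cohomological representations $A_{\mathfrak q}$ of $G(F_\infty)$ as theta lifts of a discrete series $\pi_{\mathfrak q}$ of the isometry group of a $(-\eta)$-hermitian space $W_{\mathfrak q}$. Fix such data and put $m=\dim W_{\mathfrak q}$. As in [Co], we assume that $n\ge m+2$, and that $m$ and $n$ are even in case 1. The lifts of cusp forms and their twists define a subspace $H^R_{\mathfrak q,\theta}$ of the cohomology in the lowest degree $R$ of $A_{\mathfrak q}$ (§3.1). Put
$$N=\tfrac12[E:F]\,mn .$$

**Theorem 1.1.** *Let $\mathfrak p$ be any prime of $F$, of norm $q$.*

1. *For every ideal $\mathfrak c$ we have $\dim H^R_{\mathfrak q,\theta}(X^0(\mathfrak c\mathfrak p^k))\ll q^{kN}$.*
2. *Suppose that*
$$n>2(m-e).\tag{1.1}$$
*There is an ideal $\mathfrak c_0$ such that $\dim H^R_{\mathfrak q,\theta}(X^0(\mathfrak c\mathfrak p^k))\gg q^{kN}$ whenever $\mathfrak c_0\mid\mathfrak c$.*

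Implied constants never depend on $k$. The main theorem of Cossutta [Co] gives, for $\mathfrak p$ inert and unramified, two bounds lying on either side of $q^{kN}$. We deduce it in §3.4. The exact order of growth was found for these primes by Cossutta and Marshall [CM].

*Remark on the hypothesis.* Condition (1.1) is Li's stable range condition $n>2m+4d-2$, with $d=(1-e)/2$. The table for $d$ printed in [Co] and [CM] also serves another formula, and has the values $0$ and $1$ exchanged. Read with that table, the inequality would admit orthogonal spaces with $n=2m$ or $2m+2$, which need not be in the stable range. For these we prove only the upper bound. The lower bound of [Co] is derived under the standing assumption $n>5m/2+1$, which excludes them and implies (1.1).

The proof in [Co] estimates the fixed vectors of each local lift. It relies on Waldspurger's lattice model theorems [MVW, Wa], on $p$-adic Howe duality, on Howe's spherical correspondence, on Pan's work on splittings and on depth zero, and on a separate argument above $2$. The proof in [CM] refines it and imports its control of ramification.

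We use none of these results. We take an invariant linear form on the local Weil representation, and a lattice which is as large as possible among those that detect the form. Lemma 4.2 shows that this lattice is close to its dual. The lemma gives the exponent at $\mathfrak p$ and bounds the level at the bad places. With a short computation over a finite field, it also controls the remaining places. Working with $G^0$ throughout removes the twists. The lower bound comes from explicit test functions.

Several ideas are borrowed.

- That the character of a stabiliser constrains a Gram matrix is the basic idea of Howe and Waldspurger [MVW, ch. 5]. Dyadic versions appear in the last section of [Co] and in [T].
- Enlarging a lattice is the isotropic induction familiar for discriminant forms; see [MS].
- The finite field computation shortens one in [Co] and adds an argument in the style of [H1].
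- Bounding multiplicities on the smaller group by its cohomology comes from [CM].
- Our test functions are translates and dilates of the one in [Co].

The global and archimedean results that we quote are classical tools of the earlier proofs, and are stated in §2.3, §3.1 and §3.3. Section 3 reduces the theorem to three local propositions, which are proved in Sections 4 and 5.

## 2. Arithmetic varieties

### 2.1. Definition

Write $[G]=G(F)\backslash G(\mathbb A)$. Fix an $\mathcal O_E$-lattice $\Lambda\subset V$ and a maximal compact subgroup $K_\infty\subset G(F_\infty)$. For an ideal $\mathfrak n$ of $E$, let $K(\mathfrak n)\subset G(\mathbb A_f)$ be the principal congruence subgroup of $\Lambda$. Put $K^0(\mathfrak n)=K(\mathfrak n)\cap G^0(\mathbb A_f)$ and $X(\mathfrak n)=[G]/K_\infty K(\mathfrak n)$.

### 2.2. Connected components

Let $Z=\det G$, which is $1$, $\{\pm1\}$ or $U(1)$. The determinant maps $X(\mathfrak n)$ onto the finite group
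$$C(\mathfrak n)=Z(F)Z(F_\infty)\backslash Z(\mathbb A)/\det K(\mathfrak n).$$
By definition $X^0(\mathfrak n)$ is the fibre over $1$. It is the image of $G(F_\infty)G^0(\mathbb A_f)$, and
$$\operatorname{vol}X^0(\mathfrak c\mathfrak p^k)\asymp[K^0(\mathfrak c):K^0(\mathfrak c\mathfrak p^k)]\asymp q^{k\dim G^0}.\tag{2.1}$$

### 2.3. Multiplicity of discrete series

The letter $W$ will denote a $(-\eta)$-hermitian space over $E$ with $W_\infty\simeq W_{\mathfrak q}$, and $H$ its isometry group. Write the space of cusp forms on $H$ of type $\pi_{\mathfrak q}$ as $\pi_{\mathfrak q}\otimes\mathcal A_W$, where $\mathcal A_W$ is a smooth representation of $H(\mathbb A_f)$.

**Lemma 2.1.** *Let $J\subset H(\mathbb A_f)$ be a compact open subgroup.*

1. *We have $\dim(\tau\otimes\mathcal A_W)^J\ll\dim\tau$, uniformly in the finite-dimensional smooth representation $\tau$ of $J$.*
2. *Let $J(k)\subset J$ be the subgroup of principal level $\mathfrak p^k$ for a $J$-stable lattice. Then $\dim\mathcal A_W^{J(k)}\gg[J:J(k)]$ for large $k$.*

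*Proof.* (1) We may shrink $J$ so that it is neat. The arithmetic manifold $Y$ of $H$ at level $J$ then has the homotopy type of a finite complex [BS]. The discrete series $\pi_{\mathfrak q}$ has cohomology with coefficients in some finite-dimensional representation $\sigma$, and cuspidal cohomology injects into cohomology [Bo]. So the dimension is at most that of $H^*(Y,\sigma\otimes\tau)$, which is at most $\dim\sigma\dim\tau$ times the number of cells.

(2) This is the limit multiplicity theorem [DW, Sa]. It says that in a normal tower of congruence subgroups of a semisimple group, with trivial intersection, the cuspidal multiplicity of a discrete series is asymptotic to its formal degree times the covolume. Here $[H]/J(k)$ is a union of quotients $\Gamma\backslash H(F_\infty)$ taken from finitely many towers, and has total volume $\asymp[J:J(k)]$. For large $k$ the groups $\Gamma$ lie in the semisimple part of $H$, which is cocompact in $H(F_\infty)$. The theorem and Frobenius reciprocity give the bound. ∎

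## 3. Use of the theta correspondence

### 3.1. Reminders

Denote the forms on $V$ and $W$ by $(\,,)$ and $\langle\,,\rangle$, and Hilbert inner products by $\langle\,\cdot\mid\cdot\,\rangle$. The space $\mathbf W=W\otimes_EV$ has dimension $2N$ over $F$ and carries the symplectic form
$$B(x\otimes y,x'\otimes y')=\operatorname{tr}_{E/F}\big(\langle x,x'\rangle(y,y')\big).$$
Fix a non-trivial character $\psi$ of $\mathbb A/F$ and a splitting character $\chi$ as in [K]. The Heisenberg representation $\rho$ and the Weil representation $\omega$ of $G\times H$ act on a space $S=S_\infty\otimes S_f$, with
$$\rho(w)\rho(w')=\psi\big(\tfrac12B(w,w')\big)\rho(w+w'),\qquad\omega(g)\rho(w)=\rho(gw)\omega(g).$$
At infinity we work with Harish-Chandra modules. By [H2] and [L1], the module $\Theta_\infty$ of $H$-coinvariants of $S_\infty\otimes\pi_{\mathfrak q}$ has finite length, and $A_{\mathfrak q}$ is its unique irreducible quotient. Moreover $\pi_{\mathfrak q}^\vee$ occurs discretely in the completion of $S_\infty$.

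Let $\theta$ be the theta distribution on $S$. Let $\Theta_W$ be the span of the functions
$$\theta(\varphi,f)(g)=\int_{[H]}\theta(\omega(g,h)\varphi)f(h)\,dh,\qquad\varphi\in S,\quad f\in\pi_{\mathfrak q}\otimes\mathcal A_W .$$
It is a quotient of $\Theta_\infty\otimes(S_f\otimes\mathcal A_W)_{H(\mathbb A_f)}$.

The $\theta$ part of the cohomology at level $\mathfrak n$ comes from the square-integrable $K(\mathfrak n)$-fixed functions in the spaces $(\alpha\circ\det)\Theta_W$. Here $W$ varies, and $\alpha$ runs over the automorphic characters of $Z$ which are trivial at infinity. By Matsushima's formula,
$$h_\theta(\mathfrak n):=\dim H^R_{\mathfrak q,\theta}(X^0(\mathfrak n))$$
is the multiplicity of $A_{\mathfrak q}$ in the span of the restrictions of these functions to $G(F_\infty)G^0(\mathbb A_f)$.

### 3.2. Upper bound for the $\theta$ part

In local statements we drop the finite place $u$ from the notation. Then $\varpi$ is a uniformiser of $F$, $q$ is the size of its residue field, and $\mathcal O_E$ is the maximal order of the algebra $E$, which may be $F\times F$. Let $K_k\subset G$ be the principal congruence subgroup of level $\varpi^k$, and put $K^0_k=K_k\cap G^0$. Put
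$$\Lambda^\vee=\{y\in V:\psi(\operatorname{tr}_{E/F}(y,\Lambda))=1\}.$$
Scaling $\Lambda$ does not change the groups $K_k$, so we assume $\Lambda\subset2\Lambda^\vee$.

Call $u$ *good* if it is prime to $6n$ and unramified in $E/\mathbb Q$, if $\psi_u$ is unramified, and if $\Lambda=\Lambda^\vee$. Almost all places are good, and the notion does not involve $W$.

For an $\mathcal O_E$-lattice $M\subset W$ put $M^*=\{x:\langle x,M\rangle\subset\mathcal O_E\}$. Call $M$ *integral* if $M\subset M^*$. In that case $\rho$ is a homomorphism on $M\otimes\Lambda$, and we write $S^M$ for its space of fixed vectors. By the Stone–von Neumann theorem, $S^M$ is irreducible under $\rho(M^*\otimes\Lambda^\vee)$, of dimension $[M^*\otimes\Lambda^\vee:M\otimes\Lambda]^{1/2}$. The spaces $S^M$ exhaust $S$ and are stable under $K_0$. They satisfy
$$\omega(h)S^M=S^{hM}\quad(h\in H),\qquad\dim S^{\varpi^jM}=q^{2jN}\dim S^M.\tag{3.1}$$

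**Proposition 3.1.** *At any finite place there is an integral lattice $L\subset W$ such that, for all $j\ge0$,*
$$S^{K^0_{2j}}\subset\sum_{h\in H}\omega(h)S^{\varpi^jL}.$$

**Proposition 3.2.** *At a good place, $S^{K^0_0}$ lies in the sum of the lines $S^M$ with $M=M^*$. In particular it is zero if $W$ has no self-dual lattice.*

*Proof of Theorem 1.1(1).* Put $\mathfrak n=\mathfrak c\mathfrak p^k$. Each $\alpha\circ\det$ is trivial on $G(F_\infty)G^0(\mathbb A_f)$, so
$$h_\theta(\mathfrak n)\le\sum_W\operatorname{length}\big(\Theta_W^{K^0(\mathfrak n)}\big).$$
Let $T$ be the set of finite places which divide $\mathfrak c\mathfrak p$ or are not good. By Proposition 3.2, a space $W$ which contributes has a self-dual lattice at every finite place outside $T$. Its signatures are fixed, so the Hasse principle leaves finitely many $W$, independently of $k$. Fix one of them.

At a good place the self-dual lattices form a single orbit under $H$. The two propositions therefore give
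$$S_f^{K^0(\mathfrak n)}\subset\sum_{h\in H(\mathbb A_f)}\omega(h)\tau_k,\qquad\tau_k=\bigotimes_uS_u^{M_u}.$$
Here $M_u$ is independent of $k$ for $u\ne\mathfrak p$ and is self-dual for $u\notin T$, while $M_{\mathfrak p}=\varpi^jL$ with $2j=k+O(1)$. By (3.1), $\dim\tau_k\ll q^{kN}$, and $\tau_k$ is stable under the group $J=\prod_u\operatorname{Stab}_H(M_u)$, which does not depend on $k$.

It follows that $\Theta_W^{K^0(\mathfrak n)}$ is a quotient of $\Theta_\infty\otimes(\tau_k\otimes\mathcal A_W)^J$. By Lemma 2.1(1) its length is $\ll q^{kN}$. ∎

### 3.3. Lower bound for the $\theta$ part

Assume (1.1). At every finite place, $V$ then contains a sum of $m$ hyperbolic planes. Fix one space $W$ and an integral lattice $M$ in it. Locally, let $J_i\subset H$ be the principal congruence subgroup of $M$ of level $\varpi^i$.

**Proposition 3.3.** *At any finite place there is a constant $c$ and, for all large $j$, a subspace $U_j\subset S^{K_{2j+c}}$ of dimension $\gg q^{2jN}/[J_0:J_{2j}]$ such that*
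$$\langle\omega(h)\varphi\mid\varphi'\rangle=\mathbf 1_{J_{2j}}(h)\,\langle\varphi\mid\varphi'\rangle\qquad(\varphi,\varphi'\in U_j,\ h\in H).$$

Let $T$ now consist of $\mathfrak p$, the archimedean and dyadic places, and the places where one of $E,\Lambda,M,\psi,\chi$ is ramified. We quote the Rallis inner product formula in its range of absolute convergence, which is (1.1); see [L2] and [We]. The lifts of cusp forms are square-integrable, and orthogonal cuspidal representations have orthogonal lifts. If $\pi$ is irreducible, cuspidal and unramified outside $T$, there is a constant $c_\pi\neq0$ such that
$$\langle\theta(\varphi,f)\mid\theta(\varphi',f')\rangle=c_\pi\prod_{u\in T}\int_{H(F_u)}\langle\omega(h)\varphi_u\mid\varphi'_u\rangle\,\langle\pi_u(h)f_u\mid f'_u\rangle\,dh\tag{3.2}$$
for pure tensors whose components outside $T$ are the standard unramified vectors. For $\pi_\infty=\pi_{\mathfrak q}$ the archimedean factor is not identically zero, because $\pi_{\mathfrak q}^\vee$ occurs discretely in the Weil representation.

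**Lemma 3.4.** *Restriction to $G(F_\infty)G^0(\mathbb A_f)$ is injective on $\Theta_W$.*

*Proof.* There is nothing to prove if $G$ is symplectic, so we may assume $n>2m$. Let $\phi\in\Theta_W$ have level $\mathfrak n$. It suffices to show that $\int_{[G]}\alpha(\det g)|\phi(g)|^2dg=0$ for every character $\alpha\ne1$ of $C(\mathfrak n)$, for then $|\phi|^2$ has the same mass on all the fibres.

By Poisson summation,
$$\theta(\omega(g)\varphi)\,\overline{\theta(\omega(g)\varphi')}=\sum_{w\in\mathbf W(F)}\langle\rho(g^{-1}w)\varphi\mid\varphi'\rangle .$$
Weil's convergence criterion [We] holds under (1.1), so we may integrate over $[G]$ one orbit at a time. View $w$ as $m$ vectors of $V$. Their orthogonal has dimension greater than $n/2$, so it contains a non-isotropic line. The isometry group of this line fixes $w$, and $\det$ maps it isomorphically onto $Z$. Hence every orbit integrates to zero against $\alpha\circ\det$. Replace $\varphi,\varphi'$ by $\omega(h)\varphi,\omega(h')\varphi'$ and integrate against cusp forms to conclude. ∎

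*Proof of Theorem 1.1(2).* At each finite $u\in T$ other than $\mathfrak p$, fix a unit vector $\varphi_u$ in some space $U_{j_u}$. Let $\mathfrak c_0$ be an ideal supported at these places such that $K(\mathfrak c_0)$ fixes these vectors. For large $k$, let $j$ be the largest integer with $2j+c\le k$, where $c$ is the constant of Proposition 3.3 at $\mathfrak p$. Let $J\subset H(\mathbb A_f)$ have component $J_{2j_u}$ at the places just considered and $J_0$ elsewhere.

Decompose $\mathcal A_W$ as an orthogonal sum of irreducible representations $\pi_f$. Choose orthonormal bases of $U_j\subset S_{\mathfrak p}$ and of each $\pi_f^{J(2j)}$. A pair $(\varphi_{\mathfrak p},f)$ of basis vectors defines a map $\Theta_\infty\to\Theta_W^{K(\mathfrak c_0\mathfrak p^k)}$. By (3.2) and Proposition 3.3, the images of these maps are non-zero and pairwise orthogonal. Each is a unitary quotient of $\Theta_\infty$, hence a copy of $A_{\mathfrak q}$. Lemmas 3.4 and 2.1(2) now give
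$$h_\theta(\mathfrak c_0\mathfrak p^k)\ge\dim U_j\cdot\dim\mathcal A_W^{J(2j)}\gg q^{2jN}\gg q^{kN}.$$
The same functions serve at any level divisible by $\mathfrak c_0\mathfrak p^k$. To include the finitely many small $k$, multiply $\mathfrak c_0$ by a level at which we have found a non-zero lift. ∎

If $\mathfrak p$ is unramified in the sense of [Co], one can choose $W$ and $M$ unramified at $\mathfrak p$ and obtain this last level by running the argument at a dyadic prime. Then $\mathfrak c_0$ is prime to $\mathfrak p$.

### 3.4. Statement in terms of volume

**Corollary 3.5** (the main theorem of [Co]). *Put $v_k=\operatorname{vol}X^0(\mathfrak c\mathfrak p^k)$. Then*
$$h_\theta(\mathfrak c\mathfrak p^k)\ll v_k^{\left(\frac{mn}{1+|e|}+\dim H\right)/\dim G^0}.$$
*If (1.1) holds and $\mathfrak c_0\mid\mathfrak c$, then*
$$h_\theta(\mathfrak c\mathfrak p^k)\gg v_k^{\left(\frac{m(n-2m)}{1+|e|}+\dim H\right)/\dim G^0}.$$

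In the notation of [Co], $\dim G^0=\alpha(V)$ and $\dim H=\alpha(W)+1-|e|$.

*Proof.* By (2.1), $q^{kN}\asymp v_k^{N/\dim G^0}$. The first numerator is $N+\dim H$. The second is $N-\dim_F\operatorname{End}_E(W)+\dim H$, which is at most $N$. ∎

For Siegel varieties of genus $g$ and $m=2p$, the exponent $N/\dim G^0$ is $p/(g+\frac12)$. It lies between the two exponents displayed in the introduction of [Co].

## 4. Proof of the local upper bound

From now on all objects are local.

### 4.1. Two formulas

If $M\subset M'$ are integral, the irreducibility of $S^M$ gives
$$S^M=\sum_{w\in M^*\otimes\Lambda^\vee}\rho(w)S^{M'}.\tag{4.1}$$
Suppose that an element $g$ of $G$ or $H$ fixes $s\in S^{M'}$, and that $gw-w\in M'\otimes\Lambda$. Then
$$\omega(g)\rho(w)s=\rho(gw)s=\psi\big(\tfrac12B(gw-w,w)\big)\rho(w)s.\tag{4.2}$$

**Lemma 4.1.** *Let $M$ be integral, with $m$ and $n$ arbitrary. There is a constant $c$ such that, for all $j\ge0$, the elements of $G$ and $H$ congruent to $1$ modulo $\varpi^{2j+c}$ act trivially on $S^{\varpi^jM}$.*

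*Proof.* For large $c$ such an element $g$ fixes the finite-dimensional space $S^M$ pointwise. Also $g-1$ maps $\varpi^{-j}M^*\otimes\Lambda^\vee$ into $2\varpi^jM\otimes\Lambda$. Apply (4.1) and (4.2) to the lattices $\varpi^jM\subset M$. ∎

### 4.2. Descent on lattices

We first fix two constants $a,b\ge1$, both equal to $1$ at a good place.

**The constant $a$.** Let $\mathfrak L=\{\xi\in\operatorname{Lie}G^0:\xi\Lambda^\vee\subset\Lambda\}$, and let $(e_i)$ be a basis of $\Lambda^\vee$. There is an $a$ such that, for all $w=\sum w_i\otimes e_i$ and all integers $t$,
$$\psi\big(\tfrac12B(\xi w,w)\big)=1\ \text{ for all }\xi\in\varpi^{t-a}\mathfrak L\quad\Longrightarrow\quad\langle w_i,w_j\rangle\in\varpi^{1-t}\mathcal O_E\ \text{ for all }i,j.\tag{4.3}$$
Indeed $B(\xi w,w)=\operatorname{tr}_{E/F}\operatorname{Tr}(\xi\mu)$, where $\mu\in\operatorname{Lie}G$ is defined by
$$\mu(y)=\sum_{i,j}\langle w_i,w_j\rangle\,(y,e_j)\,e_i .$$
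The trace form is non-degenerate on $\operatorname{Lie}G^0$, so the hypothesis bounds the traceless part of $\mu$. Since $\mu$ has rank at most $m<n$, its scalar part is the negative of an eigenvalue of its traceless part, and obeys the same bound. Thus $\varpi^{t-a}\langle w_i,w_j\rangle$ lies in a fixed fractional ideal, independent of $a$ and $t$, and a large $a$ will do. At a good place the trace form is perfect on $\mathfrak L$ and this ideal is $\mathcal O_E$.

**The constant $b$.** The maximal integral lattices of $W$ satisfy $\varpi M^*\subset M$. Indeed, if $\varpi^tM^*\subset M$ with $t\ge2$, then $M+\varpi^{t-1}M^*$ is integral. Having bounded discriminant, they form finitely many orbits under $H$. By (3.1) there is therefore a $b$ such that $K^0_b$ acts trivially on $S^M$ for every maximal $M$.

At a good place, let $M$ be any lattice with $\varpi M^*\subset M\subset M^*$. Put $\bar V=\Lambda/\varpi\Lambda$, and give $D=M^*/M$ the reduction of the form $\varpi\langle\,,\rangle$. Then $S^M$ is the Heisenberg representation of the finite symplectic space $D\otimes\bar V$. By Schur's lemma, $K_0$ acts on it by the finite Weil representation of $U(\bar V)$ times a smooth character of $K_0$.

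Such a character is trivial on $K_1^0$. Indeed, the quotients $K^0_i/K^0_{i+1}\simeq\operatorname{Lie}SU(\bar V)$, for $i\geq 1$, have no non-trivial $U(\bar V)$-invariant character: by the trace form, one would correspond to a non-zero traceless scalar. So we may take $b=1$.

**Lemma 4.2.** *There is a constant $c$, equal to $1$ at a good place, with the following property. Let $k\ge0$ and let $\ell\ne0$ be a $K^0_k$-invariant linear form on $S$. Let $M$ be maximal among the integral lattices with $\ell(S^M)\ne0$. Then $\varpi^{k+c}M^*\subset M$.*

Such an $M$ exists, because the integral lattices containing a given one lie in its dual.

*Proof.* Choose $c$ so that $t>k+c$ implies
$$t\ge2a,\qquad t-a\ge\max(k,b),\qquad\varpi^{i(t-a)}/i!\in2\varpi^t\mathcal O_F\quad(i\ge2),$$
with these last terms tending to zero. At a good place $c=1$ works, because the valuation of $i!$ is at most $(i-1)/4$.

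Let $t$ be the least integer with $\varpi^tM^*\subset M$, that is, with $\langle M^*,M^*\rangle\subset\varpi^{-t}\mathcal O_E$. Suppose that $t>k+c$. The lattice
$$M_1=M+\varpi^{t-a}M^*$$
is integral, since $t\ge2a$. Choose a maximal integral lattice $M_2\supset M_1$. By (4.1) there are $s\in S^{M_2}$ and $w=\sum w_i\otimes e_i$, with $w_i\in M^*$, such that $\ell(\rho(w)s)\ne0$.

Let $\xi\in\varpi^{t-a}\mathfrak L$ and $g=\exp\xi$. Then $g\in K^0_{t-a}$, so $g$ fixes both $\ell$ and $s$. Moreover
$$\xi w\in M_1\otimes\Lambda,\qquad gw-w-\xi w\in2\varpi^tM^*\otimes\Lambda\subset2M\otimes\Lambda .$$
Applying $\ell$ to (4.2) gives $\psi(\frac12B(\xi w,w))=1$. By (4.3), all the products $\langle w_i,w_j\rangle$ lie in $\varpi^{1-t}\mathcal O_E$.

Define a lattice $M'$ by
$$M'^*=M_1^*+\sum_i\mathcal O_Ew_i .$$
Then $M\subset M'\subset M_1$, so $M'$ is integral. We have $\rho(w)s\in S^{M'}$ by (4.1), so $M'=M$ by maximality. But $\langle M_1^*,M^*\rangle\subset\varpi^{a-t}\mathcal O_E$, and hence $\langle M'^*,M'^*\rangle\subset\varpi^{1-t}\mathcal O_E$. This contradicts the definition of $t$. ∎

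*Proof of Proposition 3.1.* Let $L_1,\dots,L_r$ represent the orbits of maximal integral lattices. Put $L=\varpi^c\bigcap L_i$ and $S'=\sum_h\omega(h)S^{\varpi^jL}$. The space $S'$ is stable under $K_0$. If it does not contain $S^{K^0_{2j}}$, some non-zero $K^0_{2j}$-invariant form $\ell$ vanishes on it.

Take $M$ as in Lemma 4.2. The lattice $\varpi^{j+c}M^*$ is integral, so it lies in some $hL_i$. By duality,
$$M\supset\varpi^{j+c}hL_i^*\supset h\varpi^jL .$$
Thus $S^M\subset S'$, although $\ell(S^M)\neq0$. This is a contradiction. ∎

### 4.3. The finite Weil representation

*Proof of Proposition 3.2.* Suppose the statement is false. Since $K_0/K_0^0$ is abelian, there is a non-zero $K_0^0$-invariant form $\ell$ which is an eigenvector of $K_0$ and vanishes on $S^M$ for every self-dual $M$. Take $M$ as in Lemma 4.2. Then $\varpi M^*\subset M$ and $D=M^*/M\ne0$.

The integral lattices containing $M$ correspond to the totally isotropic submodules $I\subset D$. So the restriction of $\ell$ to $S^M$ is the inner product with a vector $\varphi\ne0$ such that:

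- (i) $\varphi$ is an eigenvector of $U(\bar V)$ in the finite Weil representation;
- (ii) $\varphi$ is orthogonal to the vectors fixed by $I\otimes\bar V$, for every totally isotropic $I\neq0$.

We show that no such vector exists. Suppose first that $E$ is a field. Take a Witt decomposition $D=D^+\oplus D_0\oplus D^-$, with $D_0$ anisotropic and $\dim D^\pm=r$. In the mixed model, $\varphi$ is a function on $D^+\otimes\bar V=\bar V^r$ with values in the Weil representation of $D_0\otimes\bar V$.

Choose $x$ with $\varphi(x)\ne0$. The orthogonal of $x$ in $\bar V$ has dimension at least $n-r$, and its radical has dimension at most $r$. Since $n-2r\ge n-m\ge2$, it contains a non-degenerate plane $P$. The group $U(P)$ fixes $x$, so $\varphi(x)$ is an eigenvector of $U(P)$.

*The case $D_0\ne0$.* Here $\bar V$ is symplectic or hermitian. So $P$ is hyperbolic, and the perfect group $SU(P)\simeq SL_2(\mathbb F_q)$ fixes $\varphi(x)$. It acts by a multiple of its Weil representation on the functions on $D_0$. An invariant function is supported on the isotropic vectors, that is, on $\{0\}$, and so is its Fourier transform. Such a function is zero, a contradiction.

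*The case $D_0=0$.* Here $r\geq1$, and $\varphi$ is a scalar function on $\bar V^r$ which is an eigenvector for the permutation action. Its character is trivial on $U(P)$. The conjugates of $U(P)$ generate $U(\bar V)$, since they contain all the transvections and quasi-reflections. So $\varphi$ is invariant.

If $y\in\bar V^r$ is a linearly dependent tuple, the function $\delta_y$ is fixed by $I\otimes\bar V$ for some line $I\subset D^-$. Thus $\varphi(y)=0$ by (ii). On the independent tuples, $\varphi$ depends only on the Gram matrix, by Witt's theorem.

The constant function is fixed by $D^+\otimes\bar V$. Its translates under the unipotent radical of the stabiliser of $D^-$ in $U(D)$ are all the additive characters of the Gram matrix. By (ii), $\varphi$ is orthogonal to each of them. So $\varphi$ sums to zero over every fibre of the Gram map, and therefore $\varphi=0$.

Finally let $E=F\times F$, and let $D^\pm$ be the two components of $D$. Now $\varphi$ is a function on $(\mathbb F_q^n)^r$, with $1\le r\le m<n$, and $U(\bar V)=GL_n(\mathbb F_q)$. The determinant is surjective on every stabiliser, so $\varphi$ is invariant. As before, it vanishes on the dependent tuples and is orthogonal to the constant function. The independent tuples form one orbit, so $\varphi=0$. ∎

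## 5. Proof of the local lower bound

*Proof of Proposition 3.3.* Write $V=V^+\oplus V_1\oplus V^-$, where $V^\pm$ are isotropic, free of rank $m$ and in duality, and $V_1$ is their orthogonal. Identify $W\otimes V^+$ with $\operatorname{End}_E(W)$. The mixed model is
$$S=C_c^\infty(\operatorname{End}_EW)\otimes S_1 ,$$
where $H$ acts on the first factor by left translation and on $S_1$ by a Weil representation attached to $V_1$.

Let $\mathfrak M=\operatorname{End}(M)$ and $\mathcal K=1+\varpi^{2j}\mathfrak M$, a normal subgroup of $\mathfrak M^\times$. Let $x$ run through representatives of $J_0\backslash\mathfrak M^\times/\mathcal K$. Let $\phi_x$ be the characteristic function of
$$\varpi^{-j}x\mathcal K=\varpi^{-j}x+\varpi^j\mathfrak M,$$
scaled to have norm one. For $h\in H$, the cosets $hx\mathcal K$ and $x'\mathcal K$ meet only if $x=x'$ and $h\in J_{2j}$, and then they coincide. Hence
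$$\langle h\phi_x\mid\phi_{x'}\rangle=\delta_{x,x'}\mathbf 1_{J_{2j}}(h).$$

By Lemma 4.1 applied to $V_1$, there is a constant $c_1$ such that $J_{2j}$ acts trivially on $S_1^{\varpi^{j-c_1}M}$ for large $j$. So the space
$$U_j=\bigoplus_x\phi_x\otimes S_1^{\varpi^{j-c_1}M}$$
has the required matrix coefficients. Put $\nu=\dim_F\operatorname{End}_EW$, so that $\dim_F(W\otimes V_1)=2(N-\nu)$. By (3.1),
$$\dim U_j\asymp\frac{q^{2j\nu}}{[J_0:J_{2j}]}\;q^{2j(N-\nu)}=\frac{q^{2jN}}{[J_0:J_{2j}]}.$$

Each $\phi_x$ is supported in $\varpi^{-j}\mathfrak M$ and is invariant under translation by $\varpi^j\mathfrak M$. Therefore $U_j\subset S^{\varpi^{j+c_2}M}$ for a constant $c_2$. By Lemma 4.1, $U_j$ is fixed by $K_{2j+c}$ for a constant $c$. ∎
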